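\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\e}{{\rm e}}
\newcommand{\dd}{{\rm d}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\poi}{{\rm Poi}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\tod}{\xrightarrow{(d)}}
\newcommand{\topr}{\xrightarrow{(p)}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{The phase transition for the largest subpopulations in general branching processes with mutations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We let a general (Crump--Mode--Jagers) branching process grow until $n\gg1$ individuals have been born. Each child inherits the type of its parent with probability $p=p_n$ and founds a new type otherwise, so the subpopulations are the clusters of bond percolation on the family tree. If the number of children has mean $m<\infty$ and light tails, a phase transition occurs at $p_c=1/m$. For every sequence $p_n\to p_c$, we give the asymptotic size of the largest subpopulation in terms of one explicit function, which does not depend on the reproduction law. The critical window has width $1/\ln n$. Inside it, the largest subpopulation has size of order $(\ln n)^3$ and Gumbel fluctuations of order $(\ln n)^2$. For instance, the largest critical cluster of a random binary search tree has about $\frac{4}{27\pi^2}(\ln n)^3$ vertices. We also treat a class with $p_c=0$, which contains random recursive trees and sublinear preferential attachment trees.
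\end{abstract}

\section{Introduction}\label{sec:intro}

We study a population in which individuals have children at the ages given by independent copies of a point process. A child is a clone of its parent with probability $p$. Otherwise it is a mutant and carries a type never seen before. Once $n$ individuals have been born, we sort them into subpopulations according to their types, and we ask for the size $C_*^{n,p}$ of the largest one. Equivalently, $C_*^{n,p}$ is the size of the largest cluster of Bernoulli bond percolation on the family tree.

Baur and Bertoin \cite{BaBe} answered this question for $p=p_n\to0$ in the Yule process, whose family tree is the random recursive tree. The central regime in their work is $p_n\sim a/\ln n$, where $C_*^{n,p}$ has order $\ln n$. Their analysis rests on the geometric law of a Yule process, and they end by stating that they expect similar results for other increasing trees. We take up this problem for general branching processes, where no such formula is available. Their regime turns out to be the critical window of a phase transition which happens to be located at $p_c=0$. When the mean number $m$ of children is finite, the transition is located at $p_c=1/m$ and belongs to a different universality class.

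Our first result describes this transition. Choose the unit of time so that the population grows like $\e^t$. Let $\sigma^2$ be the variance of the number of clone children at $p_c$, let $\beta$ be the mean age at childbearing, and let $\lambda(p)\sim(pm-1)/\beta$ be the Malthusian parameter of the clones. Under exponential moment conditions, we prove that for \emph{every} sequence $p_n\to p_c$, in probability,
\begin{equation}\label{eq:main}
C_*^{n,p_n}\sim\frac{\sigma^2}{2\beta^2}\,\Phi\big(\lambda(p_n)\ln n\big)\,(\ln n)^3,
\qquad
\Phi(\theta)=\sup_{\zeta>\theta_-^2/4}\ \frac1\zeta\left(1-\int_0^\infty\frac{\dd r}{\zeta+\theta r+r^2}\right)
\end{equation}
(Theorem~\ref{thm:lln}). This one formula covers the barely subcritical phase, the critical window and the barely supercritical phase (Corollary~\ref{cor:phases}).

Secondly, we obtain weak limits in the window $p_n-p_c=O(1/\ln n)$. The number of subpopulations above a suitable barrier is asymptotically Poisson, and $C_*^{n,p_n}$ has Gumbel fluctuations on an explicit scale of order $(\ln n)^2$. At $p_c$, the largest subpopulation is founded by an individual of rank $n^{1/3+o(1)}$ (Theorem~\ref{thm:gumbel}).

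Thirdly, we consider individuals whose number of children by age $t$ grows like $t^\gamma$. Then $p_c=0$. In the critical window, $C_*^{n,p_n}/\ln n$ converges to a constant that depends only on $\gamma$ and on the position in the window (Theorem~\ref{thm:infinite}). For $\gamma=1$ it is the constant of \cite{BaBe}, which is therefore universal. The regime of bounded subpopulations from \cite{BaBe} carries over to both classes (Proposition~\ref{prop:below}).

Much of the work on percolation on increasing trees concerns $p_n\to1$; see \cite{Be,BeBr,Ber}. For fixed $p$, the cluster of the root in linear preferential attachment trees, including $d$-ary increasing trees, is studied in \cite{DHW}, and recent results on random recursive trees can be found in \cite{BhSa,GuYu,Zh}. The closest results on branching processes are those of Pakes \cite{Pa} and of Champagnat and Lambert \cite{ChLa}. They concern the most abundant types among the \emph{living} individuals, at a fixed mutation rate, for Markov branching processes and for splitting trees. The distinction between subcritical, critical and supercritical clones already appears there. For growing graphs with cycles, Jorritsma, Maillard and M\"orters \cite{JMM} found a window of width $(\ln n)^{-2}$ with clusters of order $\sqrt n/\ln n$; see also \cite{BBHR}. Clusters merge in those models, and the mechanism is different. We know of no earlier description of the largest cluster near $p_c$ on a growing tree with $p_c>0$.

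Our proofs reduce the problem to a large deviation estimate for one subpopulation observed at an exponential age. That a typical family should be observed at such an age is classical, see \cite{Al,HoJa}. The Riccati equation that we use is familiar from the approximation of critical processes by Feller's diffusion, see \cite{Gr,Gri}. We follow it up to its explosion time, uniformly in $p$. Gumbel laws are then deduced from a ratio limit theorem, as in \cite{HoRe}. Here the ratio limit comes from the lack of memory of the exponential age.

Section~\ref{sec:model} sets up the model and compares a single subpopulation with the Riccati equation. Section~\ref{sec:strategy} contains the Poisson approximation and the tail bounds. The theorems are stated and proved in Section~\ref{sec:results}, and Section~\ref{sec:trees} applies them to random trees. Two lemmas are proved in the appendix.

\medskip\noindent{\bf Notation:} We write $L=\ln n$ and $\theta_-=\max(-\theta,0)$. Convergence in distribution and in probability are denoted by $\tod$ and $\topr$. An event holds with high probability if its probability tends to $1$ as $n\to\infty$. The constants $c,C\in(0,\infty)$ do not depend on $n$ and may vary between occurrences. We often drop the index from $p_n$.

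\section{General branching processes with mutations}\label{sec:model}

\subsection{The population and its types}

Let $\Xi$ be a point process on $(0,\infty)$ with atoms $\xi_1\le\xi_2\le\cdots$ and intensity measure $\mu$. We write $\Xi(t)=\Xi((0,t])$, $\mu(t)=\mu((0,t])$ and $D=\Xi(\infty)$. An ancestor is born at time $0$, and every individual has children at the ages given by its own independent copy of $\Xi$. We always assume that $D\ge1$ almost surely, that $\mu$ is non-lattice, and that the unit of time is such that
$$\int\e^{-t}\mu(\dd t)=1.$$
In addition, one of the following two conditions is in force.
\begin{itemize}
\item[(F)] For some $a>0$, we have $\E[\e^{aD}]<\infty$ and $\int\e^{at}\mu(\dd t)<\infty$.
\item[(R)] The function $\mu(t)$ varies regularly at infinity with index $\gamma>0$. As $t\to\infty$, we have $\Xi(t)/\mu(t)\topr1$ and $\limsup\E[\e^{K\Xi(t)/\mu(t)}]<\infty$ for every $K>0$.
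\end{itemize}

Let $Z(t)$ be the number of individuals born up to time $t$, and let $\tau_n=\inf\{t:Z(t)\ge n\}$. In both cases $\int\e^{-t/2}\Xi(\dd t)$ is square integrable. Under this condition, Nerman's theorem \cite[Theorem 5.4 and Corollary 3.3]{Ne} provides a random variable $W\in(0,\infty)$ such that
\begin{equation}\label{eq:nerman}
\e^{-t}Z(t)\to W,\qquad\text{and hence}\qquad\tau_n-\ln n\to-\ln W,\qquad\text{almost surely.}
\end{equation}
The renewal theorem also gives $\E[Z(t)]\le C\e^t$.

Independently of everything else, each child is a clone with probability $p\in(0,1)$ and a mutant otherwise. We number the types in the order of their founding times $0=b_1<b_2\le\cdots$, breaking ties by a fixed rule. Let $T(t)$ be the number of types founded by time $t$. Let $Y_i(t)$ be the number of individuals of type $i$ born by time $t$, so that $Y_i(t)=0$ for $t<b_i$. We call $Y=Y_1$ the ancestral subpopulation.

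Let $\G_i$ be generated by the complete lives of all individuals of types $1,\dots,i$, that is, by their ages at childbearing and by which of their children are mutants. Then $b_i$ is $\G_{i-1}$-measurable. By the branching property,
\begin{equation}\label{eq:branching}
Y_i(b_i+\cdot)\ \text{ is independent of $\G_{i-1}$ and has the law of }Y.
\end{equation}
Our objects of study are
$$N^{n,p}(x)=\sum_{i\ge1}\ind_{\{Y_i(\tau_n)>x\}}\qquad\text{and}\qquad C_*^{n,p}=\max_{i\ge1}Y_i(\tau_n).$$

Under (F), we have $m=\E[D]>1$, and we put
$$p_c=\frac1m,\qquad\sigma^2=\frac{\E[D(D-1)]}{m^2},\qquad\beta=\frac1m\int t\,\mu(\dd t),\qquad\kappa=\frac{2\beta^2}{\sigma^2}.$$
For $p$ near $p_c$, the equation $p\int\e^{-\lambda t}\mu(\dd t)=1$ has a unique solution $\lambda=\lambda(p)$, and $\lambda(p)\sim(pm-1)/\beta$ as $p\to p_c$.

\subsection{Exponential moments of the ancestral subpopulation}

Let $\psi$ be a bounded measurable function vanishing on $(-\infty,0)$, and set
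$$u(t)=\E\Big[\exp\int_{[0,t]}\psi(t-s)\,\dd Y(s)\Big]-1,\qquad
\K v(t)=\e^{\psi(t)}\,\E\Big[\prod_j\big(1+p\,v(t-\xi_j)\big)\Big]-1.$$
Here $u=0$ on $(-\infty,0)$. Conditioning on the life of the ancestor shows that $u=\K u$ on $[0,\infty)$. The operator $\K$ is monotone on functions $v>-1$.

\begin{lemma}\label{lem:comparison}
Let $v>-1$ be bounded and measurable on $(-\infty,t_1]$, with $v\ge0$ on $(-\infty,0)$. If $\K v\le v$ on $[0,t_1]$, then $u\le v$ on $[0,t_1]$.
\end{lemma}

\begin{proof}
By monotonicity we may assume that $v=0$ on $(-\infty,0)$. Fix $t\le t_1$, and let $\mathcal Z_k$ be the family of birth times in generation $k$ of the ancestral subpopulation. The variables
$$\exp\Big(\sum_{j<k}\sum_{s\in\mathcal Z_j}\psi(t-s)\Big)\prod_{s\in\mathcal Z_k}\big(1+v(t-s)\big),\qquad k\ge0,$$
form a positive supermartingale started from $1+v(t)$. Only finitely many individuals are born by time $t$, so the product equals $1$ for large $k$. Fatou's lemma gives the claim.
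\end{proof}

For the rest of this section we assume (F) and write $\lambda=\lambda(p)$. For $\zeta>0$, let $R(\cdot\,;\zeta)$ be the solution of
$$R'=\zeta+\lambda R+R^2,\qquad R(0)=0.$$
It increases in both arguments. If $\zeta>\lambda_-^2/4$, it explodes at time
$$B(\zeta)=B_\lambda(\zeta)=\int_0^\infty\frac{\dd r}{\zeta+\lambda r+r^2},$$
and we set $R=\infty$ from then on. On $(\lambda_-^2/4,\infty)$, the function $B$ is smooth and strictly convex, and it decreases from $\infty$ to $0$. The natural time scale is $\ell(\zeta)=(\zeta+\lambda^2)^{-1/2}$.

\begin{lemma}\label{lem:B}
For $\zeta>\lambda_-^2/4$, we have $-\zeta B'(\zeta)\ge\ell(\zeta)/9$. If $\zeta\ge(1+\eta)\lambda_-^2/4$ for some $\eta>0$, then also $-\zeta B'(\zeta)\le C_\eta\,\ell(\zeta)$, where $C_\eta$ depends only on $\eta$.
\end{lemma}

\begin{proof}
We have $-\zeta B'(\zeta)=\int_0^\infty\zeta\,(\zeta+\lambda r+r^2)^{-2}\dd r$. For $r\le\zeta\ell(\zeta)$, the polynomial $\zeta+\lambda r+r^2$ is at most $3\zeta$, which gives the lower bound. If $\lambda\ge0$, it is at least $\zeta+r^2$ and at least $\zeta+\lambda r$, so the integral is at most $C\min(\zeta^{-1/2},\lambda^{-1})$. If $\lambda<0$, it is at least $(1-(1+\eta)^{-1/2})(\zeta+r^2)$, and $\zeta^{-1/2}\le\sqrt5\,\ell(\zeta)$.
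\end{proof}

The next lemma is our main tool. The error $\eta$ affects $\zeta$ but not $\lambda$, and this is why it can be used over arbitrarily long times.

\begin{lemma}\label{lem:riccati}
For every $\eta\in(0,1/2)$, there are $\delta>0$ and $t_0<\infty$ with the following property. If $|p-p_c|\le\delta$, $0<\zeta\le\delta$, $t\ge0$ and $R(t+t_0;(1+\eta)\zeta)\le\delta$, then
$$R\big(t;(1-\eta)\zeta\big)\ \le\ \frac\beta\kappa\,\E\big[\e^{\kappa\zeta Y(t)}-1\big]\ \le\ R\big(t+t_0;(1+\eta)\zeta\big).$$
\end{lemma}

\begin{proof}
Take $\psi=\kappa\zeta\ind_{[0,\infty)}$. In this proof, $o(1)$ stands for a quantity that is as small as we wish once $t_0$ is large and then $\delta$ is small. We treat the two choices
$$(\varrho,t_*)=(\sqrt{1+\eta},\,t_0)\qquad\text{and}\qquad(\varrho,t_*)=(\sqrt{1-\eta},\,0)$$
together. For $s\le t$, define
$$v(s)=\frac{\kappa}{\beta\varrho}\,R(s+t_*;\varrho^2\zeta)\,\ind_{\{s\ge-t_*\}},\qquad H(s)=\kappa\zeta+\frac{\sigma^2}2v(s)^2.$$
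Both functions are non-decreasing, and $v\le C\delta$. The Riccati equation reads
$$v'=\lambda v+f,\qquad f=\frac\varrho\beta\,H\,\ind_{[-t_*,\infty)}.$$
Hence $H'\le C(|\lambda|+v)H$, and so $H(s-t_0)\ge(1-o(1))H(s)$.

Variation of constants gives $v(s-r)=\e^{-\lambda r}v(s)-\int_0^r\e^{-\lambda(r-w)}f(s-w)\dd w$. Integrating against $p\mu(\dd r)$ and using the definition of $\lambda$, we get
\begin{equation}\label{eq:linear}
v(s)-p\,\mu*v(s)=\int_0^\infty k(w)f(s-w)\,\dd w,\qquad k(w)=p\int_{(w,\infty)}\e^{-\lambda(r-w)}\mu(\dd r).
\end{equation}
Both $\int_0^\infty k$ and $\int_0^{t_0}k$ equal $\beta+o(1)$. Thus, for $0\le s\le t$, the left side of \eqref{eq:linear} is at least $(\varrho-o(1))H(s)$ for the first choice, and at most $(\varrho+o(1))H(s)$ for the second.

Next we expand the product in $\K v$. Since $D$ has an exponential moment,
$$\K v(s)-p\,\mu*v(s)=\kappa\zeta+\frac{p^2}2\,\E\Big[\sum_{i\ne j}v(s-\xi_i)v(s-\xi_j)\Big]+O(\delta H(s)).$$
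The right side is at most $(1+o(1))H(s)$. Keeping only the pairs with $\xi_i,\xi_j\le t_0$, we see that it is at least $(1-o(1))H(s-t_0)$. So it equals $(1+o(1))H(s)$.

It follows that $\K v\le v$ on $[0,t]$ for the first choice, and Lemma~\ref{lem:comparison} gives the upper bound. In particular $u\le C\delta$ on $[0,t]$. For the second choice, $v\le\K v$ on $[0,t]$. Hence $d=(v-u)^+$ satisfies $d\le\tilde\mu*d$ on $[0,t]$, where $\tilde\mu(\dd r)=2\E[(1+C\delta)^D\,\Xi(\dd r)]$ is a finite measure on $(0,\infty)$. Choosing $K$ with $\int\e^{-Kr}\tilde\mu(\dd r)<1$, we find $\sup_{s\le t}\e^{-Ks}d(s)=0$. This gives the lower bound.
\end{proof}

\subsection{A heuristic for the largest subpopulation}\label{sec:heuristic}

Lemma~\ref{lem:riccati} suggests that $\P(Y(t)>x)\approx\e^{-\kappa\zeta x}$ when $t=B(\zeta)$. About $n\e^{-t}$ subpopulations have age $t$ at time $\tau_n$, so the largest of them should have size $(L-t)/(\kappa\zeta)$. At $p_c$ we have $\zeta=\pi^2/(4t^2)$, and this size is proportional to $t^2(L-t)$. It is maximal for $t=2L/3$, which explains the exponents $3$ and $1/3$. A cost of the form $\e^{-cx/t^2}$ is also familiar from trees of size $x$ and unusually small height $t$, see \cite{FGOR}.

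Accordingly, given $p_n\to p_c$, we define
\begin{equation}\label{eq:xstar}
x_n^*=\frac1\kappa\,\sup_{\zeta>\lambda_-^2/4}\frac{L-B(\zeta)}\zeta=\frac1\kappa\,\Phi(\lambda L)\,L^3.
\end{equation}
The second equality comes from the scaling $B_\lambda(\zeta)=L\,B_{\lambda L}(\zeta L^2)$. The function $B(\zeta)-\zeta B'(\zeta)$ decreases strictly from $\infty$ to $0$. The supremum is therefore attained at a unique point $\zeta_n$, where this function equals $L$. As $\lambda\to0$ and $L\to\infty$, we have $\zeta_n\to0$. Put $\ell_n=\ell(\zeta_n)$. By Lemma~\ref{lem:B},
\begin{equation}\label{eq:Lambda}
\Lambda_n:=L-B(\zeta_n)=\kappa\zeta_nx_n^*=-\zeta_nB'(\zeta_n)\ \ge\ \ell_n/9\ \to\ \infty.
\end{equation}
In the same way, the supremum defining $\Phi(\theta)$ is attained at a unique point $\zeta_\theta$. We set $s_\theta=B_\theta(\zeta_\theta)\in(0,1)$. By the implicit function theorem, $\zeta_\theta$ and $\Phi(\theta)$ are continuous in $\theta$.

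\section{Counting large subpopulations}\label{sec:strategy}

The relevant quantity is the tail of a subpopulation at an independent exponential age,
$$Q(x)=Q_p(x)=\int_0^\infty\e^{-t}\,\P(Y(t)>x)\,\dd t.$$

\subsection{Poisson approximation}

We use the following consequence of \cite{Fr}. For each $n$, consider events $A_1,A_2,\dots$ adapted to a filtration $(\G_i)$, and let $q_i=\P(A_i\,|\,\G_{i-1})$. If $\sup_iq_i\topr0$ and $\sum_iq_i\topr\nu\in(0,\infty)$, then $\sum_i\ind_{A_i}\tod\poi(\nu)$. By stopping, the statement extends to $\nu=\infty$, where it means divergence in probability.

\begin{proposition}\label{prop:poisson}
Assume {\rm(F)} or {\rm(R)}, and $\limsup p_n<1$. Let $x_n\ge1$ be such that $(1-p_n)\,n\,Q_{p_n}(x_n)\to\nu\in[0,\infty]$.
\begin{itemize}
\item[\rm(a)] If $\nu=0$, then $N^{n,p_n}(x_n)\topr0$.
\item[\rm(b)] If $\nu>0$ and
\begin{equation}\label{eq:young}
\P\big(Y(L+K)>x_n\big)\to0\qquad\text{for every fixed }K>0,
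\end{equation}
then $N^{n,p_n}(x_n)\tod\poi(\nu)$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $F(t)=\P(Y(t)>x_n)$, so that $Q(x_n)=\int\e^{-s}\dd F(s)$. By \eqref{eq:branching}, the mean number of subpopulations exceeding $x_n$ at a deterministic time $t$ is
$$\E\Big[\sum_iF(t-b_i)\Big]=\int\E[T(t-s)]\,\dd F(s)\le C\e^tQ(x_n).$$
As $\tau_n-L$ is tight, (a) follows.

For (b) we bound the count from both sides, in the spirit of \cite{BaBe}. By \eqref{eq:young}, we can let $K=K_n\le L/2$ tend to infinity so slowly that $\e^KF(L+K)\to0$. Put
$$t_\pm=L+K-\ln Z(K)\pm\eta_n.$$
If $\eta_n\to0$ slowly enough, then \eqref{eq:nerman} shows that $W\e^{t_\pm}\sim n$, and that $t_-\le\tau_n\le t_+\le L+K$ with high probability. The mean number of subpopulations founded by time $K$ which exceed $x_n$ at time $L+K$ is at most $\E[Z(K)]F(L+K)\to0$. So with high probability, $N^{n,p}(x_n)$ lies between the two sums
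$$S_\pm=\sum_i\ind_{\{b_i>K,\ Y_i(t_\pm)>x_n\}}.$$

On $\{b_i>K\}$, the variable $Z(K)$ is determined by $\G_{i-1}$. The $i$th event thus has conditional probability $q_i=\ind_{\{b_i>K\}}F(t_\pm-b_i)$. Clearly $\sup_iq_i\topr0$, and
$$\sum_iq_i=\int_{[0,t_\pm-K]}\big(T(t_\pm-s)-T(K)\big)\,\dd F(s).$$
The term $T(K)$ contributes at most $Z(K)F(t_\pm)\topr0$. The mutations are independent of the tree, so \eqref{eq:nerman} and the law of large numbers give
$$\sup_{t\ge K}\left|\frac{T(t)}{(1-p)W\e^t}-1\right|\topr0.$$
Finally,
$$\int_{(t_\pm-K,\infty)}\e^{t_\pm-s}\,\dd F(s)\le\e^KF(L+K)+\e^{t_\pm-L-K}\topr0.$$
Therefore $\sum_iq_i\topr\nu$. Both $S_-$ and $S_+$ converge in distribution to $\poi(\nu)$, and so does $N^{n,p}(x_n)$.
\end{proof}

\subsection{An upper bound on the tail}

\begin{proposition}\label{prop:upper}
Assume {\rm(F)} and $p_n\to p_c$. For every $\eta\in(0,1/2)$, there is $C$ such that for all large $n$,
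\begin{equation}\label{eq:upper}
\P(Y(t)>x)\le2\exp\left(-\frac{\kappa x\,B^{-1}(t+C)}{1+\eta}\right)\qquad\text{for all }t\ge0,\ x>0.
\end{equation}
Moreover, $nQ(yx_n^*)\to0$ for every $y>1$, and \eqref{eq:young} holds with $x_n=yx_n^*$ for every $y>0$.
\end{proposition}

\begin{proof}
Take $\delta\le\beta/\kappa$ and $t_0$ as in Lemma~\ref{lem:riccati}. For large $n$ we have $|\lambda|\le\delta/2$. Then $R'\ge R^2/2$ above level $\delta$, so $R$ explodes at most $2/\delta$ time units after reaching this level. Choose $C\ge t_0+2/\delta$ so large that $B^{-1}(C)\le\delta$ for all large $n$. Lemma~\ref{lem:riccati} then applies with $\zeta=B^{-1}(t+C)/(1+\eta)$ and gives $\E[\e^{\kappa\zeta Y(t)}]\le2$. This proves \eqref{eq:upper}.

Put $G(t)=\kappa x_n^*B^{-1}(t)$. This function decreases, and $G(t)\ge L-t$ by \eqref{eq:xstar}. By Lemma~\ref{lem:B}, we have $|(\ln G)'(t)|\le9/\ell(B^{-1}(t))$, which tends to $0$ as $t\to\infty$ and $\lambda\to0$. Hence $G(L+K)\sim G(L-M)\ge M$ for all fixed $K$ and $M$, so that $G(L+K)\to\infty$. Together with \eqref{eq:upper}, this gives \eqref{eq:young}.

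If $y\ge(1+\eta)^2$, then
$$nQ(yx_n^*)\le2\e^C\int_0^\infty\e^{L-t-(1+\eta)G(t)}\,\dd t.$$
The integrand is at most $\e^{-\eta(L-t)}$ for $t\le L-K$, at most $\e^{K-G(L+K)}$ for $|t-L|\le K$, and at most $\e^{L-t}$ for $t\ge L+K$. Letting $n\to\infty$ and then $K\to\infty$ completes the proof.
\end{proof}

\subsection{A lower bound on the tail}

We produce a large subpopulation in two stages. It first branches quickly into many lines. A number of these lines then become moderately large, independently of each other.

Let $A(J,t)$ be the supremum over $g$ of the probability that generation $g$ of the ancestral subpopulation has at least $J$ members born by time $t$. Split $jk$ such members into $k$ groups of size $j$. If each group contains a member whose clonal progeny exceeds $x/k$ within time $s$, then $Y(t+s)>x$. Since $Q(x)\ge\e^{-t-s}\P(Y(t+s)>x)$, we obtain
\begin{equation}\label{eq:amplify}
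Q(x)\ \ge\ \e^{-t-s}\,A(jk,t)\,\Big(1-\P\big(Y(s)\le x/k\big)^j\Big)^k.
\end{equation}
The cost of the first stage is bounded by the next lemma, which is proved in Appendix~\ref{app:seed}.

\begin{lemma}\label{lem:seed}
Assume {\rm(F)}. There are constants $h_0$ and $C$ such that $A(Mh,CM)\ge\e^{-CM}$ whenever $h_0\le h\le M$ and $h\,|pm-1|\le1$.
\end{lemma}

\begin{proposition}\label{prop:lower}
Assume {\rm(F)} and $p_n\to p_c$. For every $y>0$,
$$\liminf_{n\to\infty}\Lambda_n^{-1}\ln\big(nQ(yx_n^*)\big)\ge1-y.$$
\end{proposition}

\begin{proof}
It is enough to show that every subsequence has a further subsequence along which the bound holds up to an arbitrarily small error. Fix a small $\eta>0$ and put
$$\zeta=(1+\eta)\zeta_n,\qquad s=B(\zeta)\le B(\zeta_n),\qquad X=\kappa\zeta\,Y(s).$$

\emph{Step 1: exponential moments of $X$.} We claim that
\begin{equation}\label{eq:pole}
\limsup_n\ell_n\E[\e^{zX}-1]<\infty\ \text{ for }z\in(0,1),\qquad\lim_{z\uparrow1}\liminf_n\ell_n\E[\e^{zX}-1]=\infty.
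\end{equation}
Let $z'<1$ be so close to $1$ that $z'\zeta\ge(1+\eta/2)\zeta_n$. By Lemma~\ref{lem:B}, the difference $B(z'\zeta)-s$ lies between $c(1-z')\ell_n$ and $C_\eta(1-z')\ell_n$. For fixed $t_0\ge0$ and large $n$,
$$\int_{R(s+t_0;z'\zeta)}^\infty\frac{\dd r}{z'\zeta+\lambda r+r^2}=B(z'\zeta)-s-t_0.$$
The denominator is at most $(r+2/\ell_n)^2$, and it is at least $r^2/2$ for $r\ge2/\ell_n$. Since $\ell_n\to\infty$, it follows that for large $n$,
$$\frac1{C_\eta(1-z')}-2\ \le\ \ell_nR(s;z'\zeta)\ \le\ \ell_nR(s+t_0;z'\zeta)\ \le\ \frac C{1-z'}.$$
Now take $z$ close to $1$, and apply Lemma~\ref{lem:riccati} with $z\zeta$ in place of $\zeta$ and $(1-z)/2$ in place of $\eta$. This gives \eqref{eq:pole}.

\emph{Step 2: one moderately large line.} Consider the measures $\ell_n\min(1,w)\P(X\in\dd w)$ on $[0,\infty)$. By \eqref{eq:pole}, they have bounded exponential moments of every order $z<1$. Along a subsequence, they converge weakly to a finite measure $\Pi$, and
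$$\ell_n\E[\e^{zX}-1]\to\int\frac{\e^{zw}-1}{\min(1,w)}\,\Pi(\dd w)\qquad\text{for }z\in(0,1).$$
The second part of \eqref{eq:pole} forces $\int\e^w\Pi(\dd w)=\infty$. So there are arbitrarily large $w$ with $\Pi((w,\infty))>\e^{-(1+\eta)w}$. For such $w\ge1$ and all large $n$ in the subsequence,
\begin{equation}\label{eq:line}
\P(X>w)\ge\ell_n^{-1}\e^{-(1+\eta)w}.
\end{equation}

\emph{Step 3: many lines.} We use \eqref{eq:amplify} with
$$x=yx_n^*,\qquad j=\lceil\ell_n\rceil,\qquad k=\lceil\kappa\zeta x/w\rceil=\lceil(1+\eta)y\Lambda_n/w\rceil.$$
By \eqref{eq:line}, the last factor in \eqref{eq:amplify} is at least $(\frac12\e^{-(1+\eta)w})^k$. Apply Lemma~\ref{lem:seed} with $M=\eta\Lambda_n$ and $h=\eta\ell_n/9$. This is allowed for small $\eta$ and large $n$, by \eqref{eq:Lambda} and because $|pm-1|\le2\beta/\ell_n$. If $w$ was chosen large enough in terms of $\eta$ and $y$, then $jk\le Mh$ and $k\le\eta\Lambda_n$ for large $n$. With $t=C\eta\Lambda_n$, we arrive at
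$$\ln\big(nQ(x)\big)\ \ge\ L-B(\zeta_n)-(2C+1)\eta\Lambda_n-(1+\eta)^2y\Lambda_n-(1+\eta)w.$$
Here $C$ is the constant of Lemma~\ref{lem:seed}, which does not depend on $\eta$. Since $L-B(\zeta_n)=\Lambda_n\to\infty$, the claim follows.
\end{proof}

\section{Limit theorems for the largest subpopulations}\label{sec:results}

\subsection{The regime $p_n\to p_c$}

\begin{theorem}\label{thm:lln}
Assume {\rm(F)}, and let $\Phi$ be as in \eqref{eq:main}. For every sequence $p_n\to p_c$,
$$\frac{C_*^{n,p_n}}{\Phi\big(\lambda(p_n)\ln n\big)\,(\ln n)^3}\ \topr\ \frac{\sigma^2}{2\beta^2}.$$
\end{theorem}

\begin{proof}
For $y>1$, Propositions~\ref{prop:upper} and~\ref{prop:poisson}(a) give $N^{n,p_n}(yx_n^*)\topr0$. For $y<1$, we have $nQ(yx_n^*)\to\infty$ by Proposition~\ref{prop:lower} and \eqref{eq:Lambda}, and \eqref{eq:young} holds by Proposition~\ref{prop:upper}. Proposition~\ref{prop:poisson}(b) then gives $N^{n,p_n}(yx_n^*)\topr\infty$. Thus $C_*^{n,p_n}/x_n^*\topr1$.
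\end{proof}

\begin{corollary}\label{cor:phases}
Assume {\rm(F)}, and let $\varepsilon_n=p_nm-1\to0$ and $\lambda_n=\lambda(p_n)$. The following equivalences hold in probability.
\begin{itemize}
\item[\rm(a)] If $\varepsilon_n\ln n\to-\infty$, then $C_*^{n,p_n}\sim2\sigma^2\varepsilon_n^{-2}\ln n$.
\item[\rm(b)] If $\varepsilon_n\ln n\to0$, then $C_*^{n,p_n}\sim\dfrac{8\sigma^2}{27\pi^2\beta^2}(\ln n)^3$.
\item[\rm(c)] If $\varepsilon_n\ln n\to+\infty$, then $C_*^{n,p_n}\sim\dfrac{\sigma^2}{2\e\beta^2}\,\lambda_n^{-3}\,n^{\lambda_n}$.
\end{itemize}
\end{corollary}

\begin{proof}
For $\theta<0$ we have $\Phi(\theta)\le4/\theta^2$. On the other hand, $B_\theta((1+\eta)\theta^2/4)=O(1/|\theta|)$ for fixed $\eta>0$. So $\Phi(\theta)\sim4/\theta^2$ as $\theta\to-\infty$, which gives (a).

Since $B_0(\zeta)=\pi/(2\sqrt\zeta)$, we find $s_0=2/3$, $\zeta_0=9\pi^2/16$ and $\Phi(0)=16/(27\pi^2)$. This gives (b).

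For $\theta\to+\infty$ and $\zeta=\theta^2\e^{w-\theta}$, partial fractions give $B_\theta(\zeta)=1-(w+o(1))/\theta$, locally uniformly in $w$. Hence
$$\frac{1-B_\theta(\zeta)}\zeta=\theta^{-3}\e^\theta\big(w\e^{-w}+o(1)\big).$$
This function of $\zeta$ has a single critical point, and $w\e^{-w}$ is maximal at $w=1$. Therefore $\Phi(\theta)\sim\theta^{-3}\e^{\theta-1}$, which gives (c).
\end{proof}

Part (c) should be compared with the size $\e^{-1}p_n^{-1}n^{p_n}$ obtained in \cite{BaBe} for the Yule process when $1/\ln n\ll p_n\ll1$.

\subsection{Fluctuations in the critical window}

Recall the definitions of $\zeta_\theta$ and $s_\theta$ from Section~\ref{sec:heuristic}.

\begin{theorem}\label{thm:gumbel}
Assume {\rm(F)} and $(p_nm-1)\ln n\to\beta\theta$ for some $\theta\in\R$. Let $x_n$ be the smallest integer such that $(1-p_n)\,n\,Q_{p_n}(x_n)\le1$, and put
$$\Delta_n=\frac{\sigma^2}{2\beta^2\zeta_\theta}\,(\ln n)^2.$$
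Then $x_n\sim\frac{\sigma^2}{2\beta^2}\Phi(\theta)(\ln n)^3$, and for every $y\in\R$,
$$N^{n,p_n}(x_n+y\Delta_n)\tod\poi(\e^{-y}).$$
In particular, $(C_*^{n,p_n}-x_n)/\Delta_n$ converges in distribution to the standard Gumbel law. Moreover, if $J_n$ is the birth rank of the founder of a largest subpopulation, then $\ln J_n/\ln n\topr1-s_\theta$. For $\theta=0$, this limit is $1/3$.
\end{theorem}

The idea is that a subpopulation of nearly maximal size grows at speed $\Delta_n$ when it is observed. Its age is exponential, so its overshoot above a barrier is exponential with mean $\Delta_n$. To measure the speed, we fix $r>0$ and put
$$V(t)=\frac{Y(t)-Y(t-r)}r,\qquad B_\theta(\zeta,a)=\int_a^\infty\frac{\dd w}{\zeta+\theta w+w^2}.$$
The following variant of Lemma~\ref{lem:riccati} is proved in Appendix~\ref{app:speed}.

\begin{lemma}\label{lem:speed}
In the setting of Theorem~\ref{thm:gumbel}, let $\zeta>0$ and $a\in\R$ be such that $\zeta+\theta w+w^2>0$ for all $w\ge a$. If $0<s<B_\theta(\zeta,a)$, then for all large $n$,
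$$\sup_{0\le t\le sL}\E\Big[\exp\Big(\frac{\kappa\zeta}{L^2}Y(t)+\frac{\kappa a}LV(t)\Big)\Big]\le2.$$
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:gumbel}]
We have $\lambda L\to\theta$, so $x_n^*\sim\kappa^{-1}\Phi(\theta)L^3$. Propositions~\ref{prop:upper} and~\ref{prop:lower} show that $x_n\sim x_n^*$. Since $\Lambda_n\le L$, Proposition~\ref{prop:lower} also gives
\begin{equation}\label{eq:Qlower}
Q(x)\ge\e^{-L-o(L)}\qquad\text{for any sequence }x\sim x_n^*.
\end{equation}
By the definition of $\Phi$,
\begin{equation}\label{eq:rate}
B_\theta(\zeta)+\zeta\Phi(\theta)\ge1,\qquad\text{with equality only at }\zeta=\zeta_\theta.
\end{equation}

\emph{Step 1: the age.} We claim that for every $\delta>0$, there is $c>0$ such that for large $n$,
\begin{equation}\label{eq:age}
\int_{|t-s_\theta L|>\delta L}\e^{-t}\,\P\big(Y(t)>(1-c)x_n^*\big)\,\dd t\le\e^{-(1+c)L}.
\end{equation}
The range $t>2L$ contributes at most $\e^{-2L}$. For $t=sL$ with $s$ in a compact subset of $(0,2]$, the bound \eqref{eq:upper} and the scaling of $B$ show that the integrand is at most
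$$\exp\Big(-L\Big[s+\frac{1-c}{1+\eta}\,\Phi(\theta)B_\theta^{-1}(s)-o(1)\Big]\Big).$$
By \eqref{eq:rate}, the continuous function $s+\Phi(\theta)B_\theta^{-1}(s)$ exceeds $1$ except at $s_\theta$. Small values of $s$ are covered by the monotonicity of $Y$, because $B_\theta^{-1}(0+)=\infty$. Taking $c$ and $\eta$ small gives \eqref{eq:age}.

\emph{Step 2: the speed.} Let $x\sim x_n^*$ and $\eta\in(0,1)$. We claim that for some $c>0$ and all large $n$,
\begin{equation}\label{eq:speed}
\int_0^\infty\e^{-t}\,\P\Big(Y(t)>x,\ \Big|\frac{V(t)}{\Delta_n}-1\Big|>\eta\Big)\,\dd t\le\e^{-(1+c)L}.
\end{equation}
Take $a\ne0$ small, of either sign, and define $\zeta$ by $B_\theta(\zeta,a)=s_\theta+2a^2$. The implicit function theorem gives $\zeta=\zeta_\theta+O(a)$. By Step 1, we only need to consider times with $|t-s_\theta L|\le a^2L$. For these,
$$\frac tL\ge B_\theta(\zeta,a)-3a^2=B_\theta(\zeta)-\frac a{\zeta_\theta}+O(a^2).$$
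On the event that $Y(t)>x$ and ${\rm sgn}(a)\,(V(t)/\Delta_n-1)>\eta$, the exponent in Lemma~\ref{lem:speed} is at least
$$L\Big(\zeta\Phi(\theta)+\frac{a+|a|\eta}{\zeta_\theta}-o(1)\Big).$$
By Markov's inequality and \eqref{eq:rate}, the probability of this event, multiplied by $\e^{-t}$, is at most
$$2\exp\Big(-L\Big[1+\frac{|a|\eta}{\zeta_\theta}-O(a^2)-o(1)\Big]\Big).$$
Choosing $|a|$ small and using both signs proves \eqref{eq:speed}.

\emph{Step 3: a ratio limit.} For every $x'\ge0$, we have
$$\int_0^\infty\e^{-t}\,\P(Y(t-r)>x')\,\dd t=\e^{-r}Q(x').$$
Suppose that $|V(t)/\Delta_n-1|\le\eta$. Then $Y(t)>x$ implies $Y(t-r)>x-(1+\eta)r\Delta_n$. Conversely, $Y(t-r)>x-(1-\eta)r\Delta_n$ implies $Y(t)>x$. We apply \eqref{eq:speed} at the levels $x$ and $x-r\Delta_n$. Its right side is $o(Q(x))$ by \eqref{eq:Qlower}. Therefore
$$\e^{-r}Q\big(x-(1-\eta)r\Delta_n\big)\le(1+o(1))Q(x)\le(1+o(1))\,\e^{-r}Q\big(x-(1+\eta)r\Delta_n\big).$$
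As $r$, $\eta$ and the sequence $x\sim x_n^*$ are arbitrary, we conclude that
$$\frac{Q(x+y\Delta_n)}{Q(x)}\to\e^{-y}\qquad\text{for all }y\in\R.$$

\emph{Step 4: conclusion.} In particular $Q(x_n-1)\sim Q(x_n)$. Hence $(1-p_n)nQ(x_n+y\Delta_n)\to\e^{-y}$, and Proposition~\ref{prop:poisson} gives the Poisson limit.

It remains to locate the founder. Fix $\delta,K>0$, and take $c$ from \eqref{eq:age}. Consider the types $i$ with $Y_i(L+K)>(1-c)x_n^*$ and $|b_i-(1-s_\theta)L|>2\delta L$. We sort the $b_i$ into unit intervals and use \eqref{eq:branching} together with $\E[Z(t)]\le C\e^t$. This shows that the mean number of such types is at most $C\e^{L+K}$ times the integral in \eqref{eq:age}, so it tends to $0$. By Theorem~\ref{thm:lln} and the tightness of $\tau_n-L$, every largest subpopulation is thus founded at time $(1-s_\theta+o(1))L$, in probability. The claim about $J_n$ now follows from \eqref{eq:nerman}.
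\end{proof}

\subsection{The critical window when $p_c=0$}

We now assume (R). For $a>0$, let $\hat Y(s)$ count the individuals born by time $s$ in the branching process whose reproduction is a Poisson process with mean function $at^\gamma$. Define
$$\hat\zeta(s)=\sup\big\{\zeta:\E[\e^{\zeta\hat Y(s)}]<\infty\big\},\qquad\Phi_\gamma(a)=\sup_{0<s<1}\frac{1-s}{\hat\zeta(s)}.$$

\begin{theorem}\label{thm:infinite}
Assume {\rm(R)} and $p_n\,\mu(\ln n)\to a\in(0,\infty)$. Then $\Phi_\gamma(a)\in(0,\infty)$, and
$$\frac{C_*^{n,p_n}}{\ln n}\topr\Phi_\gamma(a).$$
\end{theorem}

\begin{proof}
By (R), we have $p\,\Xi(rL)\topr ar^\gamma$ for every $r>0$.

\emph{Step 1: $\hat\zeta(s)>0$.} Choose $K$ with $a\int_0^\infty\e^{-Kr}\dd(r^\gamma)\le1/4$, and let $v(t)=\e^{K(t-s)}$ on $[0,s]$. If $0<\zeta\le v(0)/4$, then $\exp(\zeta+v/4)-1\le v$. The proof of Lemma~\ref{lem:comparison} applies to $\hat Y$ and gives $\E[\e^{\zeta\hat Y(s)}]\le2$.

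\emph{Step 2: exponential moments.} We claim that
\begin{equation}\label{eq:Rmgf}
\limsup_n\E\big[\e^{\zeta Y(sL)}\big]<\infty\qquad\text{for }0<\zeta<\hat\zeta(s).
\end{equation}
Take $\zeta'\in(\zeta,\hat\zeta(s))$. The function $g(r)=\E[\e^{\zeta'\hat Y(r)}]$ is continuous and non-decreasing on $[0,s]$. It solves
$$g(r)=\exp\Big(\zeta'+a\int_0^r\big(g(r-w)-1\big)\,\dd(w^\gamma)\Big).$$
Put $v(t)=(g(t/L)-1)\ind_{\{t\ge0\}}$ and $\psi=\zeta\ind_{[0,\infty)}$. Then
$$1+\K v(rL)\le\e^\zeta\,\E\Big[\exp\Big(p\int v(rL-w)\,\Xi(\dd w)\Big)\Big]\ \longrightarrow\ \e^{\zeta-\zeta'}g(r),$$
where (R) provides the uniform integrability. The convergence is uniform on $[0,s]$, since the functions are monotone in $r$ and the limit is continuous. So $\K v\le v$ on $[0,sL]$ for large $n$, and Lemma~\ref{lem:comparison} yields \eqref{eq:Rmgf}.

\emph{Step 3: fast branching.} For every $\eta>0$, there is $C$ such that for large $n$,
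\begin{equation}\label{eq:Rseed}
A(k,\eta L)\ge\e^{-Ck}\qquad\text{for }1\le k\le L.
\end{equation}
To see this, we grow a binary tree with $j=\lceil\log_2k\rceil$ generations. For $1\le i\le j$, each of its $2^{j-i}$ members in generation $j-i$ is required to have two clone children by age $t_i=\eta L2^{-i/2}/3$. These ages add up to less than $\eta L$, and each is at least $c\sqrt L$. By (R) and Potter's bounds, each requirement has probability at least $c\min(1,p\mu(t_i))^2\ge\e^{-Ci}$. As $\sum_ii\,2^{j-i}\le4k$, we obtain \eqref{eq:Rseed}.

Comparing \eqref{eq:Rseed} for $k=\lfloor L\rfloor$ with \eqref{eq:Rmgf} shows that $\hat\zeta(s)<\infty$ for all $s>0$. Together with Step 1, this gives $\Phi_\gamma(a)\in(0,\infty)$.

\emph{Step 4: the upper bound.} Let $y>\Phi_\gamma(a)$. We have $\hat\zeta(s)\ge(1-s)/\Phi_\gamma(a)$ and $\hat\zeta(s)\ge\hat\zeta(2)>0$ on $(0,2]$. So $s+y\hat\zeta(s)\ge1+c$ on this interval, for some $c>0$. We apply \eqref{eq:Rmgf} and Markov's inequality on a fine grid of values of $s$, and use the monotonicity of $Y$ in between. This gives $nQ(yL)\to0$. Also, \eqref{eq:Rmgf} with $s=2$ implies \eqref{eq:young} for $x_n=yL$ and any $y>0$.

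\emph{Step 5: the lower bound.} Let $0<y<\Phi_\gamma(a)$. Choose $s,\eta>0$ and $\zeta>\hat\zeta(s)$ with $s+\eta+y\zeta<1$. There are arbitrarily large integers $w$ with $\P(\hat Y(s)>w)>\e^{-\zeta w}$. The ages at which an individual has clone children, divided by $L$, converge in distribution to the Poisson process defining $\hat Y$. The event $\{\hat Y(s)>w\}$ is witnessed by finitely many births, which almost surely occur strictly before time $s$. Hence $\P(Y(sL)>w)\ge\e^{-\zeta w}$ for large $n$. Now \eqref{eq:amplify} with $j=1$ and $k=\lceil yL/w\rceil$, together with \eqref{eq:Rseed}, gives
$$\ln\big(nQ(yL)\big)\ge L\Big(1-s-\eta-y\zeta-\frac{Cy}w\Big)-O(1).$$
This tends to infinity if $w$ is large. Proposition~\ref{prop:poisson} completes the proof.
\end{proof}

For $\gamma=1$, the process $\hat Y$ is a Yule process, and $\hat\zeta(s)=-\ln(1-\e^{-as})$. Minimizing $s+x\hat\zeta(s)$ over $s$ shows that $\Phi_1(a)$ is the root $x$ of
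$$1+x\ln(ax)-\frac{1+ax}a\ln(1+ax)=0.$$
This is the constant $t^*(a)$ of \cite{BaBe}.

\subsection{Far below the transition}

The remaining two regimes are simple consequences of Section~\ref{sec:strategy}. Let $S_k(t)$ be the mean number of subtrees with $k$ edges which contain the ancestor, in the family tree at time $t$. Put $c_k=\int_0^\infty\e^{-t}S_k(t)\dd t$. For the Yule process, $c_k=k!$.

\begin{proposition}\label{prop:below}
{\rm(a)} Assume {\rm(F)} or {\rm(R)}, and $p_n\sim an^{-1/k}$ for some $a>0$ and some integer $k\ge1$. Then $N^{n,p_n}(k)\tod\poi(c_ka^k)$ and $N^{n,p_n}(k+1)\topr0$.

{\rm(b)} Assume {\rm(F)}, fix $p\in(0,p_c)$, and let $z_p=\sup\{\zeta:\E[\e^{\zeta Y(\infty)}]<\infty\}$. Then $z_p\in(0,\infty)$ and $C_*^{n,p}/\ln n\topr1/z_p$.
\end{proposition}

\begin{proof}
(a) Summing over shapes gives $S_k(t)\le C\,\E[(1+\Xi(t))^k]^{k+1}$, which grows at most polynomially. A union bound gives $\P(Y(t)>k)\le p^kS_k(t)$. Conditioning on the tree shows that $p^{-k}\P(Y(t)>k)\to S_k(t)$ as $p\to0$. So $nQ(k)\to c_ka^k$ and $nQ(k+1)\to0$, and \eqref{eq:young} holds. Apply Proposition~\ref{prop:poisson}.

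(b) Since $pm<1$, Lemma~\ref{lem:comparison} with a small constant $v$ shows that $z_p>0$. Since $D\ge1$, we have $\P(Y(\infty)>k)\ge p^k$, so $z_p<\infty$. For $y>1/z_p$, we get $nQ(yL)\le n\P(Y(\infty)>yL)\to0$.

For $y<1/z_p$, take $\zeta\in(z_p,1/y)$. There are arbitrarily large $w$, and then $s<\infty$, with $\P(Y(s)>w)>\e^{-\zeta w}$. A binary tree with bounded ages at childbearing shows that $A(k,C\ln k)\ge\e^{-Ck}$ for $k\ge2$. Thus \eqref{eq:amplify} with $j=1$ and $k=\lceil yL/w\rceil$ gives $nQ(yL)\to\infty$ if $w$ is large. Condition \eqref{eq:young} holds because $Y(\infty)<\infty$ almost surely.
\end{proof}

\section{Percolation on increasing trees}\label{sec:trees}

Let $T_n$ be the family tree at time $\tau_n$, and delete the edge between each mutant and its parent. The deletions are independent of each other and of the tree. So the subpopulations are exactly the clusters of Bernoulli bond percolation with parameter $p$ on $T_n$.

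A standard way of growing a random tree is to attach each new vertex to an existing one, choosing a vertex that has $k$ children with probability proportional to a weight $w(k)$. The tree on $n$ vertices has the law of $T_n$ when $\Xi$ is a pure birth process with rates proportional to $w(0),w(1),\dots$; see \cite{HoJa}.

Suppose first that $w(k)>0$ for $k<d$ and $w(d)=0$, where $d\ge2$. Then (F) holds with $p_c=1/d$. The choice $w(k)=d-k$ gives the $d$-ary increasing tree, and $d=2$ gives the shape of the random binary search tree. In our time unit, an individual then has $d$ children at independent exponential ages of mean $d-1$. Thus
$$\beta=d-1,\qquad\sigma^2=\frac{d-1}d,\qquad\lambda(p)=\frac{pd-1}{d-1}.$$

\begin{corollary}
Consider bond percolation with parameter $1/d$ on the random $d$-ary increasing tree with $n$ vertices. There are deterministic numbers
$$x_n\sim\frac{8\,(\ln n)^3}{27\pi^2\,d(d-1)}$$
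such that the size $C_*$ of the largest cluster satisfies
$$\P\left(C_*\le x_n+\frac{8\,(\ln n)^2}{9\pi^2\,d(d-1)}\,y\right)\to\exp(-\e^{-y}),\qquad y\in\R.$$
The oldest vertex of this cluster has label $n^{1/3+o(1)}$, in probability.
\end{corollary}

Suppose next that $w>0$ and $w(k)\sim ck^\alpha$ with $0\le\alpha<1$. This covers the random recursive tree and sublinear preferential attachment. Then (R) holds with $\gamma=1/(1-\alpha)$. Indeed, $\xi_k$ is a sum of independent exponential variables, and $\xi_k/k^{1-\alpha}$ converges almost surely to a positive constant. Moreover, for $t\ge1$ and $k\ge C't^\gamma$, where $C'$ is a large constant,
$$\P(\Xi(t)\ge k)\le\frac{(Ctk^\alpha)^k}{k!}\le\e^{-k}.$$
So the critical window of these trees consists of the parameters $p_n$ of order $(\ln n)^{-1/(1-\alpha)}$, and Theorem~\ref{thm:infinite} gives the size of the largest cluster there.

\begin{remark}
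Some questions are left open. The centering in Theorem~\ref{thm:gumbel} is a quantile of $Q$, of which we identify only the first order. We have not determined the fluctuations outside the window, nor in Theorem~\ref{thm:infinite}. Linear preferential attachment satisfies neither (F) nor (R), because its degrees grow exponentially with age.
\end{remark}

\appendix

\section{Proof of Lemma~\ref{lem:seed}}\label{app:seed}

We use Feller's diffusion approximation in the following form \cite{Gri}. Consider Galton--Watson processes started from $k$ individuals, with offspring mean $1+(\vartheta+o(1))/k$, variance tending to $\sigma^2>0$, and bounded third moments. Then the size of generation $k$, divided by $k$, converges in distribution. The limit is a compound Poisson sum of exponential variables, so its support is unbounded.

Apply this to the clones and argue along subsequences. We obtain an integer $h_0$ and a constant $c\in(0,1/2)$ with the following property. If $k\ge h_0$ and $k|pm-1|\le1$, then $k$ individuals have at least $8k$ clonal descendants $k$ generations later, with probability at least $2c$.

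Call such a descendant late if it is born more than $Kk$ time units after its ancestor among the $k$ initial individuals. The mean number of late descendants is $k(pm)^k$ times the probability that a sum of $k$ independent variables with law $\mu/m$ exceeds $Kk$. This is at most $\e k\beta/K$. For $K$ large, Markov's inequality shows that more than $4k$ descendants are late with probability at most $c$. Hence $k$ individuals produce $4k$ clonal descendants, $k$ generations later and within time $Kk$, with probability at least $c$.

Applying this to $j$ disjoint groups of $k$ individuals yields
\begin{equation}\label{eq:double}
A(4jk,\,t+Kk)\ge c^j\,A(jk,t).
\end{equation}
Since $\P(D\ge2)>0$, we have $A(h_0^2,C)\ge\e^{-C}$ for some $C$. Let $h'$ be the largest number of the form $2^ih_0$ which does not exceed $h$. We use \eqref{eq:double} with $j=k=h_0,2h_0,\dots,h'/2$ and obtain
$$A(h'^2,\,C+Kh')\ge\e^{-C}c^{h'}.$$
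We then use it with $k=h'$ and $j=h',4h',\dots,4^{i-1}h'$, where $i\ge0$ is the smallest integer with $4^ih'^2\ge Mh$. This gives
$$A\big(Mh,\ C+K(i+1)h'\big)\ge\e^{-C}c^{(1+4^i)h'}.$$
As $(i+1)h'\le4^ih'\le8M$, the lemma follows.\qed

\section{Proof of Lemma~\ref{lem:speed}}\label{app:speed}

Let $\bar\mu=\mu/m$, which is a non-lattice probability measure with mean $\beta$. Let $U=\sum_{k\ge0}\bar\mu^{*k}$ be its renewal measure, and put $\chi=r^{-1}\ind_{[0,r)}$. The expectation to be bounded is $1+u(t)$ for the choice
$$\psi=\frac{\kappa\zeta}{L^2}\ind_{[0,\infty)}+\frac{\kappa a}L\chi.$$
Choose $\zeta'>\zeta$ with $B_\theta(\zeta',a)>s$. The solution of $w'=\zeta'+\theta w+w^2$ with $w(0)=a$ is then smooth on $[0,s]$. For constants $t_0>r$ and $M$ to be fixed below, define on $[0,sL]$
$$f(t)=\frac{\kappa a}L\chi(t)+\frac\kappa{L^2}\Big(w'(t/L)+M\ind_{\{t\le t_0\}}\Big),\qquad v=U*f.$$
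Both functions are set to zero on $(-\infty,0)$. Note that $v-\bar\mu*v=f$.

The elementary renewal theorem gives $U([0,t])=t/\beta+o(L)$, uniformly on $[0,sL]$. Hence, uniformly on this interval,
\begin{equation}\label{eq:profile}
Lv(t)=\frac\kappa\beta\,w(t/L)+\kappa a\Big(U*\chi(t)-\frac1\beta\Big)+o(1).
\end{equation}
The middle term does not depend on $n$, $M$ or $t_0$. It is bounded, and it tends to $0$ as $t\to\infty$ by Blackwell's theorem. In particular $|v|\le C/L$ for large $n$, with $C$ independent of $M$ and $t_0$.

We expand $\K v$ to second order, using $p\mu=(1+(\beta\theta+o(1))/L)\bar\mu$. The terms $\kappa a\chi/L$ in $\psi$ and in $f$ cancel. Uniformly on $[0,sL]$, we get
\begin{align*}
L^2(\K v-v)(t)={}&\kappa\zeta+\beta\theta\,\bar\mu*(Lv)(t)+\frac1{2m^2}\,\E\Big[\sum_{i\ne j}Lv(t-\xi_i)\,Lv(t-\xi_j)\Big]\\
&-\kappa w'(t/L)-\kappa M\ind_{\{t\le t_0\}}+O\big(\ind_{\{t<r\}}\big)+o(1).
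\end{align*}
Suppose that $t>t_0$. By \eqref{eq:profile}, the second and third terms on the right differ from $\kappa\theta w(t/L)$ and $\kappa w(t/L)^2$ by amounts that are as small as we wish, if $t_0$ and then $n$ are large. The right side is then close to $\kappa(\zeta-\zeta')<0$. This fixes $t_0$. For $t\le t_0$, the right side is at most $C-\kappa M$, which is negative if $M$ is large.

Thus $\K v\le v$ on $[0,sL]$ for large $n$, and Lemma~\ref{lem:comparison} gives $u\le v\le C/L$.\qed

\begin{thebibliography}{99}

\bibitem{Al} Aldous, D. Asymptotic fringe distributions for general families of random trees. {\it Ann. Appl. Probab.} {\bf 1} (1991), 228--266.

\bibitem{BBHR} Banerjee, S., Bhamidi, S., van der Hofstad, R., Ray, R. Non-equilibrium coagulation processes and subcritical percolation on evolving networks. Preprint, arXiv:2512.15561.

\bibitem{BaBe} Baur, E., Bertoin, J. Weak limits for the largest subpopulations in Yule processes with high mutation probabilities. arXiv:1603.06564 (2016).

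\bibitem{Be} Bertoin, J. Sizes of the largest clusters for supercritical percolation on random recursive trees. {\it Random Struct. Algor.} {\bf 44} (2014), 29--44.

\bibitem{BeBr} Bertoin, J., Uribe Bravo, G. Supercritical percolation on large scale-free random trees. {\it Ann. Appl. Probab.} {\bf 25} (2015), 81--103.

\bibitem{Ber} Berzunza, G. Yule processes with rare mutation and their applications to percolation on $b$-ary trees. {\it Electron. J. Probab.} {\bf 20} (2015), 1--23.

\bibitem{BhSa} Bhamidi, S., Sakanaveeti, A. Subcritical percolation and network archaeology on random recursive tree substrate networks. Preprint, arXiv:2607.21428.

\bibitem{ChLa} Champagnat, N., Lambert, A. Splitting trees with neutral Poissonian mutations II: Largest and oldest families. {\it Stochastic Process. Appl.} {\bf 123} (2013), 1368--1414.

\bibitem{DHW} Desmarais, C., Holmgren, C., Wagner, S. Broadcasting-induced colorings of preferential attachment trees. {\it Random Struct. Algor.} {\bf 63} (2023), 364--405.

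\bibitem{FGOR} Flajolet, P., Gao, Z., Odlyzko, A., Richmond, B. The distribution of heights of binary trees and other simple trees. {\it Combin. Probab. Comput.} {\bf 2} (1993), 145--156.

\bibitem{Fr} Freedman, D. The Poisson approximation for dependent events. {\it Ann. Probab.} {\bf 2} (1974), 256--269.

\bibitem{Gr} Green, P. J. Conditional limit theorems for general branching processes. {\it J. Appl. Probab.} {\bf 14} (1977), 451--463.

\bibitem{Gri} Grimvall, A. On the convergence of sequences of branching processes. {\it Ann. Probab.} {\bf 2} (1974), 1027--1045.

\bibitem{GuYu} Gu, C., Yuan, L. Size distribution of clusters in site-percolation on random recursive tree. arXiv:2408.12515.

\bibitem{HoRe} van der Hofstad, R., Redig, F. Maximal clusters in non-critical percolation and related models. {\it J. Stat. Phys.} {\bf 122} (2006), 671--703.

\bibitem{HoJa} Holmgren, C., Janson, S. Fringe trees, Crump--Mode--Jagers branching processes and $m$-ary search trees. {\it Probab. Surv.} {\bf 14} (2017), 53--154.

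\bibitem{JMM} Jorritsma, J., Maillard, P., M\"orters, P. The critical percolation window in growing random graphs. Preprint, arXiv:2512.18937.

\bibitem{Ne} Nerman, O. On the convergence of supercritical general (C-M-J) branching processes. {\it Z. Wahrsch. Verw. Gebiete} {\bf 57} (1981), 365--395.

\bibitem{Pa} Pakes, A. G. An infinite alleles version of the Markov branching process. {\it J. Austral. Math. Soc. Ser. A} {\bf 46} (1989), 146--169.

\bibitem{Zh} Zheng, Y. Can the root cluster remain largest forever in random recursive tree percolation? Preprint, arXiv:2606.01881.

\end{thebibliography}
\end{document}
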